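\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Failure of the maximum modulus estimate for stationary flows of power-law fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
It is shown that the maximum modulus estimate fails in every smooth bounded
three-dimensional domain for the $p$-Stokes system with any $p\ne2$, and also
for the stationary Ladyzhenskaya--Smagorinsky equations.
\end{abstract}

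\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{a1}
-\dv S(Dv)+\rho\,(v\cdot\nabla)v+\nabla\pi=0,\quad \dv v=0\ \mbox{ in }\Omega,
\qquad v|_{\partial\Omega}=\phi ,
\end{equation}
where $\Omega\subset\R^3$ is a bounded domain of class $C^\infty$, $Dv$ is the
symmetric part of $\nabla v$, and
\[
S(D)=(\mu+|D|)^{p-2}D,\qquad 1<p<\infty,\quad \mu\ge0,\quad \rho\ge0 .
\]
This is the $p$-Stokes system if $\rho=0$. For $\rho>0$ one obtains the
Navier--Stokes system when $p=2$ and a model of Ladyzhenskaya's type when $p>2$,
in particular Smagorinsky's model when $p=3$.

We call $\phi$ {\em admissible} if it belongs to $C^\infty(\partial\Omega)$ and
has zero flux through every component of $\partial\Omega$. A {\em weak solution}
is a solenoidal field $v\in W^{1,p}(\Omega)$ with trace $\phi$, square
integrable if $\rho>0$, such that
\begin{equation}\label{a2}
\int_\Omega\big(S(Dv)-\rho\,v\otimes v\big):Dz\,dx=0
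\quad\mbox{for all solenoidal }z\in C_0^\infty(\Omega).
\end{equation}
If $\rho=0$, there is exactly one weak solution, the minimizer of a strictly
convex functional. If $\rho>0$ and $p>2$, weak solutions exist for all admissible
data by the usual monotonicity and compactness method \cite[Ch.~2]{Lions},
since convection contributes at most quadratic terms to the energy inequality.

For $p=2$ the size of the boundary velocity controls that of the flow. The inequality
\begin{equation}\label{a3}
\|v\|_{L^\infty(\Omega)}\le C\,\|\phi\|_{L^\infty(\partial\Omega)}
\end{equation}
for the linear Stokes system goes back to Odqvist \cite{Odqvist}. See Maremonti
and Russo \cite{MaRu} for smooth domains and Shen \cite{Shen} for
three-dimensional Lipschitz domains. For the Navier--Stokes system, Solonnikov
\cite{Sol} obtained the bound
\begin{equation}\label{a4}
\|v\|_{L^\infty(\Omega)}\le c\big(\|\phi\|_{L^\infty(\partial\Omega)}\big)
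\end{equation}
with a locally bounded function $c$. The $p$-Laplace system, which involves the
full gradient and no pressure, satisfies (\ref{a3}) with $C=1$ for every $p$,
because projecting the values onto a ball does not increase the energy. That
argument does not apply to (\ref{a1}). The regularity theory for systems with
the symmetric gradient (see \cite{BD,BR} and the references there) works with
boundary data that are zero or controlled in stronger norms. To our knowledge,
the validity of (\ref{a3}) or (\ref{a4}) for problem (\ref{a1}) has not been
decided for any $p\neq2$.

We show that the Newtonian case is exceptional. For every $p\ne2$, every
$\Omega$ and all $\delta,M>0$, there is an admissible $\phi$ such that
\[
\|\phi\|_{L^\infty(\partial\Omega)}<\delta\qquad\mbox{and}\qquad
\|v\|_{L^\infty(\Omega)}>M\ \mbox{ for every weak solution }v
\]
(Theorem \ref{t1}). Thus no estimate of the form (\ref{a4}) holds if $\rho=0$,
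$p\ne2$, or if $\rho>0$, $p>2$. For $\rho=0$ we prove more: every solution with
smooth tangential boundary values, however large, is a limit in
$W^{1,p}_{\rm loc}(\Omega)$ of solutions whose boundary values tend to zero
uniformly (Theorem \ref{t2}).

The closest earlier work in method is that of Wolff \cite{Wolff} on the failure
of Fatou's theorem for the scalar $p$-Laplacian, extended in \cite{Lewis,ALV}.
From it we take a separable $p$-harmonic function, and the idea of perturbing
this function and superposing the result on many scales. In the scalar case the
comparison principle controls the errors, and it also keeps the limit at
infinity of a periodic solution within the range of its boundary values. In
Section 2 we construct a periodic flow whose limit lies outside the convex hull
of its boundary values. The cause is a transverse drift of second order in the
amplitude, similar to the drift in Taylor's swimming sheet problem
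\cite{Taylor}. In Section 3 a boundary layer expansion of high order takes the
place of the comparison principle. Solenoidal fields are cut off through their
vector potentials, which is Hopf's device \cite{Hopf}, also used in
\cite{Sol,MR}.

\section{Periodic solutions in a half-space}

From now on $p\ne2$, and we write $\beta=p-2$ and $S_0(D)=|D|^\beta D$.

We begin with Wolff's solution. The function $h(y)=e^{-y_3}f(y_1)$ is
$p$-harmonic if
\[
\big(f^2+(p-1)f'^2\big)f''+\big((p-1)f^2+(2p-3)f'^2\big)f=0 .
\]
Putting $f=R\sin\alpha$, $f'=R\cos\alpha$, one finds that $R'/R$ is bounded and
\[
\alpha'=\frac{p-1}{\sin^2\alpha+(p-1)\cos^2\alpha}\,.
\]
Hence a nontrivial solution is smooth on $\R$, satisfies $R>0$, and has
infinitely many critical points. It is even with respect to each of them, so it
has a period $L$. We fix such a solution and set
\[
\T=(\R/L\mathbb Z)^2,\qquad \Pi=\T\times(0,\infty),\qquad y=(y',y_3).
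\]
The field $U^0=he_2$ is solenoidal and satisfies $\dv S_0(DU^0)=0$. Moreover,
$DU^0=|DU^0|\,E$, where
\[
|DU^0|=\frac{R\,e^{-y_3}}{\sqrt2},\qquad
E=\frac{e_2\otimes\nu+\nu\otimes e_2}{\sqrt2},\qquad
\nu=(\cos\alpha,0,-\sin\alpha).
\]
The linear and quadratic terms in the Taylor expansion of $S_0(DU^0+H)$ are
\begin{align*}
\cA H&=|DU^0|^{\beta}\big(H+\beta(E:H)E\big),\\
\cQ(H)&=\beta|DU^0|^{\beta-1}\Big((E:H)H+\tfrac12\big(|H|^2+(\beta-2)(E:H)^2\big)E\Big).
\end{align*}
The map $\cA$ is symmetric and positive definite on symmetric matrices because
$\beta>-1$, and $e^{\beta y_3}\cA$ does not depend on $y_3$.

Let $H^l_\sigma$ be the space of all $w$ with $e^{-\sigma y_3}w\in H^l$. Let
$\cE_\sigma$ be the class of smooth functions on $\overline\Pi$ which are
$O(e^{\sigma y_3})$ together with each of their derivatives. Then
$\cE_{\sigma'}\subset\bigcap_lH^l_\sigma(\Pi)\subset\cE_\sigma$ for
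$\sigma'<\sigma$. In the first lemma no boundary condition is imposed.

\begin{Le}\label{l1}
There is a discrete set $\Sigma\subset\R$ with the following property. Let
$\sigma\notin\Sigma$, and let $\cB\in\cE_{-\beta}$ be a field of linear maps of
the symmetric matrices such that $\|e^{\beta y_3}\cB\|_{C^1(\overline\Pi)}$ is
sufficiently small, depending on $\sigma$. Then there is a linear operator
$F\mapsto(W,P)$ which solves
\begin{equation}\label{b1}
-\dv\big((\cA+\cB)DW\big)+\nabla P=F,\qquad \dv W=0\quad\mbox{in }\Pi
\end{equation}
and is continuous from $H^l_{\sigma-\beta}(\Pi)$ to
$H^{l+2}_\sigma(\Pi)\times H^{l+1}_{\sigma-\beta}(\Pi)$ for all $l\ge0$.
\end{Le}

P r o o f. Let first $\cB=0$, and consider the system on $\T\times\R$. If we
multiply the first equation by $e^{\beta y_3}$ and use $e^{\beta y_3}P$ as
unknown, the coefficients become independent of $y_3$. The system is elliptic in
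the sense of Douglis and Nirenberg, since $\cA$ is positive definite. A
translation invariant elliptic system on a cylinder over a closed manifold is an
isomorphism of the exponentially weighted Sobolev spaces for all weights outside
a discrete set (see \cite[\S1]{LM}). Hence the left-hand sides of (\ref{b1})
define an isomorphism
\[
H^2_\sigma\times H^1_{\sigma-\beta}\to H^0_{\sigma-\beta}\times H^1_\sigma
\quad\mbox{on }\T\times\R
\]
for $\sigma$ outside a discrete set $\Sigma$.

In the general case, extend $\cB$ and $F$ to $\T\times\R$, with support in
$y_3>-1$, by an operator that is bounded in all $C^l$ and $H^l$ norms. The
isomorphism persists for small $\cB$. The bounds for $l>0$ follow by summing the
local elliptic estimates. \hfill$\Box$\\

We shall need vector potentials. Let $W$ be solenoidal in the product of $\T$
with an interval. Denote its mean over $\T$ by $\overline W(y_3)$, and suppose
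that the constant $\overline W_3$ is zero. If $\Delta'$ is the Laplacian on
$\T$, then $W=\rot B$ with
\begin{equation}\label{b2}
B=\Delta'^{-1}\big(-\partial_2W_3,\ \partial_1W_3,\ \partial_2W_1-\partial_1W_2\big)
+\int\big(\overline W_2,-\overline W_1,0\big)\,dy_3 .
\end{equation}
If $W\in\cE_\sigma$ with $\sigma\ne0$, then $B\in\cE_\sigma$, provided we
integrate from $0$ for $\sigma>0$ and from $\infty$ for $\sigma<0$.

Next we freeze the coefficients. Let $\nu=(\nu_1,0,\nu_3)$ be a constant unit
vector, $E$ the corresponding matrix, and $\xi\in\R^2\setminus\{0\}$. We look
for a decaying solution $(W,P)=e^{i\xi\cdot y'}(w(y_3),q(y_3))$ of
\begin{equation}\label{b3}
-\dv\big(DW+\beta(E:DW)E\big)+\nabla P=0,\quad \dv W=0\ \mbox{ for }y_3>0,
\qquad w(0)=e_2 .
\end{equation}
By Korn's inequality, the associated form is coercive on $H^1_0(0,\infty)^3$.
The divergence maps this space onto $L^2(0,\infty)$: given $g$, solve
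$w_3'+w_3=g$, $w_3(0)=0$, and put $(w_1,w_2)=-i\xi|\xi|^{-2}w_3$. Hence the weak
form of (\ref{b3}) is an invertible linear problem whose operator is analytic in
$(\nu,\xi)$. It stays invertible after conjugation with $e^{cy_3}$ for small
$c$. Thus $(w,q)$ exists, is unique, is real analytic in $(\nu,\xi)$, and decays
exponentially together with all its derivatives in $y_3$ and $\nu$. Define
\[
I(\nu,\xi)=\frac12\re\int_0^\infty\overline{(E:DW)}\,(DW)_{13}\,dy_3 .
\]
The integrand does not depend on $y'$. This number will measure the drift along
$e_1$ produced by a wall that moves only along $e_2$.

\begin{Le}\label{l2}
There are nonzero vectors $\xi^+,\xi^-\in(2\pi/L)\mathbb Z^2$ such that
$I(\nu,\xi^-)=-I(\nu,\xi^+)$ for all $\nu$, and $I(\nu,\xi^+)\ne0$ for all but
finitely many $\nu$.
\end{Le}

P r o o f. Take $\nu=e_3$ and $\xi=(1,\theta)$. The first equation in (\ref{b3})
reads
\[
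\Delta W+\beta(e_2\partial_3+e_3\partial_2)(\partial_2W_3+\partial_3W_2)=2\nabla P .
\]
Put $s=y_3$ and $\lambda=(p-1)^{-1/2}\ne1$. For $\theta=0$ the solution is
$w=e^{-\lambda s}e_2$, $q=0$. For small $\theta$ the equation $\dv W=0$ gives
\[
w_3=i\theta\psi+O(\theta^2),\qquad w_1=-\theta(\psi'+e^{-\lambda s})+O(\theta^2)
\]
with a decaying function $\psi(s)$. Eliminating $q$ from the first and third
components of the system, we get
\[
(\partial_s^2-1)^2\psi=(\lambda^3-\lambda^{-1})e^{-\lambda s},\qquad
\psi(0)=0,\quad\psi'(0)=-1 .
\]
Therefore
\[
\psi=\frac{\lambda^2+1}{\lambda(\lambda^2-1)}\,(e^{-\lambda s}-e^{-s})
+\frac{1-\lambda}{\lambda(\lambda+1)}\,se^{-s},\qquad
\int_0^\infty e^{-\lambda s}\psi\,ds=-\frac{\lambda^3+3\lambda^2-\lambda+1}{2\lambda^2(\lambda+1)^3}\,.
\]
Apart from the factor $e^{i\xi\cdot y'}$, we have
\[
E:DW=-\frac{\lambda}{\sqrt2}\,e^{-\lambda s}+O(\theta),\qquad
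(DW)_{13}=-\frac\theta2\,(\psi''+\psi-\lambda e^{-\lambda s})+O(\theta^2).
\]
Integration by parts now yields
\begin{align*}
I\big(e_3,(1,\theta)\big)
&=\frac{\sqrt2\,\lambda\theta}{8}\Big((\lambda^2+1)\int_0^\infty e^{-\lambda s}\psi\,ds+\frac12\Big)+O(\theta^2)\\
&=\frac{\sqrt2\,(\lambda-1)(3\lambda^2+1)}{16\,\lambda(\lambda+1)^3}\,\theta+O(\theta^2).
\end{align*}
This is nonzero for a small rational $\theta\ne0$. By scaling, $I$ is positively
homogeneous of degree one in $\xi$. So we may take for $\xi^+$ a positive
multiple of $(1,\theta)$ in the lattice. The function $I(\cdot,\xi^+)$ is
analytic on the circle and not identically zero, hence it has finitely many zeros.

Finally, let $T=\mathrm{diag}(1,-1,1)$. The substitution $W(y)\mapsto-TW(Ty)$
transforms the solution of (\ref{b3}) for $\xi^+$ into the solution for
$\xi^-=(\xi^+_1,-\xi^+_2)$. Since $TET=-E$, it preserves $E:DW$ and changes the
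sign of $(DW)_{13}$. \hfill$\Box$\\

The flow in the next lemma tends to zero at infinity, although its first
component is positive on the whole boundary.

\begin{Le}\label{l3}
For every $\eta>0$ there exist $U\in\cE_{-1}$ and $P\in\cE_{-1-\beta}$ such that
\begin{gather}
-\dv S_0(DU)+\nabla P=0,\qquad\dv U=0\quad\mbox{in }\Pi,\label{b4}\\
\|e^{y_3}(U-U^0)\|_{C^2(\overline\Pi)}<\eta,\qquad\quad
|U_3|<\eta\,U_1\ \mbox{ for }y_3=0.\label{b5}
\end{gather}
\end{Le}

P r o o f. {\em Step 1. A linear problem.} In $Q=\T\times(0,1)$ consider
\begin{equation}\label{b6}
-\dv(\cA DW+G)+\nabla P=0,\quad\dv W=0,\qquad W|_{y_3=0}=g,\quad W|_{y_3=1}=0,
\end{equation}
where $G$ is a smooth symmetric tensor and $g$ is smooth with $g_3=0$. We
normalize $P$ to have mean zero over $Q'=\T\times(\frac14,\frac34)$. This
problem has a unique smooth solution, which satisfies the usual $H^l$ estimates
for systems of Stokes type \cite{ADN,GM}. The interior estimates give, for all
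$l,j\ge0$,
\begin{equation}\label{b7}
\|W\|_{H^{l+1}(Q')}+\|P\|_{H^l(Q')}\le C\big(\|G\|_{H^l(Q'')}+\|W\|_{H^{-j}(Q)}\big),
\end{equation}
where $Q''=\T\times(\frac18,\frac78)$, and likewise for other pairs of interior
layers.

For $F\in C_0^\infty(Q)$, let $V$ be the solenoidal field that vanishes on
$\partial Q$ and satisfies $-\dv(\cA DV)=F$ up to a gradient. Then
$\|V\|_{H^{j+2}}\le C\|F\|_{H^j}$, and Green's formula gives
\begin{equation}\label{b8}
\int_QF\cdot W\,dy=\int_{y_3=0}\big((\cA DV)e_3\big)\cdot g\,dy'-\int_QG:DV\,dy .
\end{equation}
On $y_3=0$ the only first derivatives of $V$ that can be nonzero are
$\partial_3V_1$ and $\partial_3V_2$. Since $E_{13}=0$, we have there
\begin{equation}\label{b9}
\begin{split}
\big((\cA DV)e_3\big)\cdot g&=\tfrac12|DU^0|^\beta\big(g_1\,\partial_3V_1+(1+\beta\nu_3^2)\,g_2\,\partial_3V_2\big),\\
G:DV&=G_{13}\,\partial_3V_1+G_{23}\,\partial_3V_2 .
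\end{split}
\end{equation}

{\em Step 2. Short waves.} Let $b_\pm(y_1)$ be smooth real $L$-periodic
functions with disjoint supports, to be chosen below. For a large integer $N$,
let $W_N$ solve (\ref{b6}) with
\[
G=0,\qquad g=N^{-1}\sum_\pm b_\pm(y_1)\cos(N\xi^\pm\cdot y')\,e_2 .
\]
Since $\|g\|_{H^{-j}(\T)}=O(N^{-j})$, formula (\ref{b8}) gives
$\|W_N\|_{H^{-j}(Q)}=O(N^{-j})$ for every $j$. Hence, on each interior layer,
all derivatives of $W_N$ and of its pressure decay faster than any power of $N$.

Near $y_3=0$ we compare $W_N$ with
\[
W_N^*=N^{-1}\chi(y_3)\sum_\pm b_\pm(y_1)\re\big(e^{iN\xi^\pm\cdot y'}w^\pm(y_1,Ny_3)\big).
\]
Here $(w^\pm,q^\pm)$ solves (\ref{b3}) for $\nu=\nu(y_1)$, $\xi=\xi^\pm$, and
$\chi$ is a smooth function equal to $1$ for $y_3\le\frac13$ and to $0$ for
$y_3\ge\frac23$. As pressure we take
$\chi\,|DU^0(y',0)|^\beta\sum_\pm b_\pm\re(e^{iN\xi^\pm\cdot y'}q^\pm)$.
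The field $W_N^*$ has the same boundary values as $W_N$. The leading terms in
(\ref{b6}) cancel, so the errors in the first and second equation are
$O(e^{-cNy_3})$ and $O(N^{-1}e^{-cNy_3})$. The former is $O(N^{-3/2})$ in
$H^{-1}(Q)$ by Hardy's inequality, and the latter is $O(N^{-3/2})$ in $L^2(Q)$.
Thus
\[
\|W_N-W_N^*\|_{H^1(Q)}=O(N^{-3/2}),\qquad \|W_N^*\|_{H^1(Q)}=O(N^{-1/2}).
\]
Consequently $G_N=N\cQ(DW_N)$ is bounded in $L^1(Q)$, and $G_N-N\cQ(DW_N^*)$
tends to zero in $L^1(Q)$. Averaging the oscillations, we see that $G_N$
converges weakly in the sense of measures on $\overline Q$ to a measure on
$y_3=0$ with a smooth density $G^*(y_1)$. Using $E_{13}=0$ again, we obtain
\[
G^*_{13}=\beta\,|DU^0|^{\beta-1}\sum_\pm b_\pm^2\,I(\nu,\xi^\pm).
\]

{\em Step 3. The drift.} On $y_3=0$ put
\[
c_1=2|DU^0|^{-\beta}G^*_{13},\qquad
c_2=2|DU^0|^{-\beta}(1+\beta\nu_3^2)^{-1}G^*_{23}.
\]
Since $\alpha'>0$, Lemma \ref{l2} shows that $I(\nu(y_1),\xi^+)$ has finitely
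many zeros in a period. Given $\Theta>0$, choose a smooth periodic $\zeta(y_1)$
that vanishes near these zeros and satisfies
$\|1-\zeta^2\|_{L^1(\T)}\le\Theta$. Set
\[
b_\pm=\zeta\,\Big(\frac{|DU^0(y',0)|}{2\beta I(\nu,\xi^\pm)}\Big)^{1/2}
\quad\mbox{where }\beta I(\nu,\xi^\pm)>0,\qquad b_\pm=0\ \mbox{ elsewhere}.
\]
These functions are smooth, have disjoint supports, and give $c_1=\zeta^2$.

Let $Z_N$ solve (\ref{b6}) with $G=G_N$ and $g=e_1+c_2e_2$. By (\ref{b8}) and
(\ref{b9}),
\[
\int_QF\cdot Z_N\,dy\ \to\ \frac12\int_{y_3=0}|DU^0|^\beta\,(1-\zeta^2)\,\partial_3V_1\,dy' .
\]
The convergence is uniform for $\|F\|_{H^2}\le1$, because $DV$ then lies in a
compact subset of $C(\overline Q)$. Hence
$\|Z_N\|_{H^{-2}(Q)}\le C\Theta+o(1)$. In the rest of the proof, constants $C$
in front of $\Theta$ are independent of $\Theta$ and $N$, and $o(1)$ refers to
$N\to\infty$ with $\Theta$ fixed. By (\ref{b7}), the norm of $Z_N$ and its
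pressure in $H^4(Q')\times H^3(Q')$ is also at most $C\Theta+o(1)$.

{\em Step 4. The nonlinear problem.} Write
\[
\mathcal N(Y,P)=-\dv S_0(DU^0+DY)+\nabla P .
\]
Put $s=N^{-m}$, $\Lambda=s^2/N$ and $Y=sW_N+\Lambda Z_N$, and let $P$ be the same
combination of the pressures. Every Sobolev norm on $Q$ of $W_N$, $Z_N$ and
their pressures grows at most like a power of $N$. The terms of first and second
order in $s$ in $\mathcal N(Y,P)$ vanish by construction. If $m$ is fixed
sufficiently large, it follows that $(Y,P)\to0$ in $H^4(Q)\times H^3(Q)$ and
\[
\|\mathcal N(Y,P)\|_{H^2(Q)}=o(\Lambda).
\]
By Steps 2 and 3,
\[
\|Y\|_{H^4(Q')}+\|P\|_{H^3(Q')}\le\Lambda\,(C\Theta+o(1)),\qquad
Y_1=\Lambda,\ \ Y_3=0\ \mbox{ for }y_3=0 .
\]
Represent $Y=\rot B$ in $Q'$ by (\ref{b2}). Let $\tilde Y$ be equal to $Y$ below
$Q'$, to $\rot(\chi B)$ in $Q'$ and to zero above $Q'$, and let
$\tilde P=\chi P$. Fix $\sigma<-1$ with $\sigma\notin\Sigma$. Then
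\[
\|\mathcal N(\tilde Y,\tilde P)\|_{H^2_{\sigma-\beta}(\Pi)}\le\Lambda\,(C\Theta+o(1)).
\]

The map $\mathcal N$ is of class $C^1$ from a neighborhood of zero in
$H^4_\sigma\times H^3_{\sigma-\beta}$ to $H^2_{\sigma-\beta}$. Indeed,
\[
S_0(DU^0+DY)-S_0(DU^0)=e^{-\beta y_3}\int_0^1S_0'\big(e^{y_3}DU^0+te^{y_3}DY\big)\,dt\ DY,
\]
where $e^{y_3}DU^0$ is bounded away from zero and $e^{y_3}DY$ is small in the
algebra $H^3(\Pi)$. Let $\mathcal R$ be the operator of Lemma \ref{l1} for
$\cB=0$. It is a right inverse of $\mathcal N'(0)$. For large $N$, the map
\[
F\mapsto F-\mathcal N\big((\tilde Y,\tilde P)+\mathcal RF\big)
\]
is therefore a contraction with constant $\frac12$ of a small ball that does not
depend on $\Theta$ and $N$. Its fixed point $F$ has norm at most
$\Lambda(C\Theta+o(1))$. The pair $(U,P)=(U^0+\tilde Y,\tilde P)+\mathcal RF$
solves (\ref{b4}), and
\[
|U_1-\Lambda|+|U_3|\le\Lambda\,(C\Theta+o(1))\quad\mbox{for }y_3=0 .
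\]
Taking first $\Theta$ small and then $N$ large, we obtain (\ref{b5}).

By the interior Schauder estimates, $(U,P)$ is smooth for $y_3>0$. For any
$s_0>0$, the derivatives of $U-U^0$ and $P$ are $O(e^{\sigma y_3})$ and
$O(e^{(\sigma-\beta)y_3})$ on $y_3\ge s_0$. It remains to replace $U$ and $P$ by
$e^{s_0}U(y+s_0e_3)$ and $e^{(p-1)s_0}P(y+s_0e_3)$. This preserves (\ref{b4})
and $U^0$, and for small $s_0$ it preserves (\ref{b5}). \hfill$\Box$

\section{Solutions with rapidly oscillating boundary values}

Let $d(x)=\mathrm{dist}(x,\partial\Omega)$. Near each point of $\partial\Omega$
there are smooth isothermal coordinates $s_1,s_2$, defined on an open set
$\Gamma\subset\partial\Omega$. Their surface gradients are $k\tau_1$ and
$k\tau_2$, where $k>0$ and $\tau_1,\tau_2$ are orthonormal. We orient them so
that $\tau_3=\tau_1\times\tau_2$ is the inner normal, and call
$(\tau_1,\tau_2,\tau_3)$ a {\em frame} on $\Gamma$. By rotating $(s_1,s_2)$
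through a constant angle, one can prescribe $\tau_1$ at a given point. We put
\[
r=\frac2{3-p}\ \mbox{ if }p<2,\qquad r=2\ \mbox{ if }p>2,
\]
so that $1<r<p$.

\begin{Le}\label{l4}
There is $\eta_0=\eta_0(p)>0$ with the following property. Let $U$ be given by
Lemma {\em\ref{l3}} with $\eta\le\eta_0$. Let $u\in C^\infty(\overline\Omega)$
be solenoidal, let a frame on $\Gamma$ be given, and let
$0\le a\in C_0^\infty(\Gamma)$. Then for small $\ve>0$ there are fields
$b_\ve\in C^\infty(\overline\Omega)$, vanishing outside
$\Omega_\ve=\{d<C\ve|\log\ve|\}$, such that $u_\ve=u+\rot b_\ve$ satisfies
\begin{equation}\label{c1}
u_\ve=u+a\sum_{i=1}^3U_i(s_1/\ve,s_2/\ve,0)\,\tau_i+o(1)
\quad\mbox{uniformly on }\partial\Omega,
\end{equation}
and, for all solenoidal $z\in W^{1,r}_0(\Omega)$,
\begin{equation}\label{c2}
\|\nabla u_\ve\|_{L^1(\Omega)}\le C,\qquad
\Big|\int_\Omega S(Du_\ve):Dz\,dx\Big|\le C\,\|\nabla z\|_{L^r(\Omega)} .
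\end{equation}
The constants $C$ do not depend on $\ve$ and $z$.
\end{Le}

P r o o f. {\em Step 1. Parameters and variables.} Choose successively
$\kappa\in(0,1)$, an integer $K$ and $\gamma>0$ such that
\begin{equation}\label{c3}
\kappa(p-1)<1-1/r,\qquad\kappa(K+1)\ge2p,\qquad(K+2)\gamma\le\kappa/2,
\end{equation}
and such that the numbers
\[
\sigma_j=j-1+j^2\gamma
\]
do not belong to $\Sigma$ for $1\le j\le K$. These choices depend only on $p$.
Take $\eta_0$ so small that $e^{y_3}|DU|$ is bounded away from zero and that
Lemma \ref{l1} applies to $\cB=S_0'(DU)-\cA$ for the weights
$\sigma_1,\dots,\sigma_K$.

Extend $s_1,s_2,k,a$ and the rotation matrix $\mathcal O=(\tau_1,\tau_2,\tau_3)$
to a collar over a neighborhood of $\mathrm{supp}\,a$, constant along normals.
Let $\Phi=(s_1,s_2,kd)$. The matrix with columns $\nabla\Phi_i$ equals
$k(\mathcal O+\Phi_3\mathcal M)$ with a smooth matrix $\mathcal M(x)$. On the
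set where $a>0$ we consider functions of $(x,y,t)$ evaluated at
\[
y=\Phi(x)/\ve,\qquad t=\ve/(ka),
\]
and we put $\ell=\ve/k=at$. On such functions,
\begin{equation}\label{c4}
\ell\,\nabla=\mathcal O\nabla_y+t\cL,\qquad
\cL=a\nabla_x+ka\,y_3\mathcal M\nabla_y-k^{-1}\nabla(ka)\,t\partial_t .
\end{equation}
The coefficients of $\cL$ are independent of $\ve$, affine in $y_3$, and smooth
in $x$, also at the zeros of $a$. Commuting with powers of $\ell$ or $t$, or with
$\mathcal O$, only adds terms of order zero of the same kind. Below, membership
of a function of $(x,y)$ in $\cE_\sigma$ includes the same bounds for all its
$x$-derivatives.

{\em Step 2. The expansion.} We look for
\[
b=\ell^2t^{-1}\,\mathcal O\sum_{j=0}^Kt^jB_j(x,y),\qquad
\pi=t^{1-p}\sum_{j=0}^Kt^jP_j(x,y).
\]
Here $B_0\in\cE_{-1}$ is the potential (\ref{b2}) of $U$, and $P_0=P$. With
$U^{(j)}=\rot_yB_j$, formula (\ref{c4}) gives
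\[
D(u+\rot b)=t^{-1}\mathcal OH\mathcal O^T,\qquad H=\sum_{j=0}^{K+2}t^jH_j,\qquad
H_j=D_yU^{(j)}+H_j',
\]
where $B_j=0$ unless $0\le j\le K$. We have $H_0'=0$. For $j\ge1$, the term
$H_j'$ is obtained from $B_{j-1}$ and $B_{j-2}$ by differential operators with
coefficients polynomial in $y_3$, except that $H_1'$ contains in addition
$\mathcal O^T(Du)\mathcal O$.

The function $S_t(H)=(\mu t+|H|)^\beta H$ is homogeneous of degree $p-1$ in
$(t,H)$. Hence
\begin{equation}\label{c5}
\dv S\big(D(u+\rot b)\big)-\nabla\pi
=\ell^{-1}t^{1-p}\,\mathcal O\,(\dv_y+t\cL')\Big(S_t(H)-\sum_{j=0}^Kt^jP_j\,\mathrm{Id}\Big),
\end{equation}
with an operator $\cL'$ of the same kind as $\cL$. We expand the expression that
follows $\mathcal O$ in powers of $t$. The constant term vanishes by (\ref{b4}).
For $1\le j\le K$ the coefficient of $t^j$ vanishes if
\begin{equation}\label{c6}
-\dv_y\big(S_0'(DU)D_yU^{(j)}\big)+\nabla_yP_j=F_j,
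\end{equation}
where $F_j$ is determined by $u$ and by $B_i,P_i$ with $i<j$.

We solve these equations inductively with $B_j\in\cE_{\sigma_j}$ and
$P_j\in\cE_{\sigma_j-\beta}$. Suppose this has been done for indices less than
$j$. Then $H_j'\in\cE_\sigma$ for some $\sigma<\sigma_j$. The coefficient of
$t^j$ in $S_t(H)$ is a linear combination of the terms
\[
\big(\partial_t^i\partial_H^mS_t\big)\big|_{t=0,\,H=DU}\,[H_{j_1},\dots,H_{j_m}],
\qquad i+j_1+\dots+j_m=j,\quad j_1,\dots,j_m\ge1 .
\]
One of them is $S_0'(DU)H_j$. By homogeneity, each of the others belongs to the
class $\cE$ with index
\[
1-p+j+\gamma\,(j_1^2+\dots+j_m^2)<1-p+j+\gamma j^2=\sigma_j-\beta .
\]
The terms that contain $\cL'$ have any index greater than $\sigma_{j-1}-\beta$.
Thus $F_j\in\cE_{\sigma-\beta}$ for some $\sigma<\sigma_j$. Lemma \ref{l1} gives
a solution of (\ref{c6}) with $\dv_yU^{(j)}=0$, $U^{(j)}\in\cE_{\sigma_j}$ and
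$P_j\in\cE_{\sigma_j-\beta}$. The $x$-derivatives obey the same bounds, because
the solution operator is linear and independent of $x$. Since $\sigma_j>0$, we
may subtract from $U^{(j)}_3$ its mean over $\T$, which does not depend on $y$.
Then (\ref{b2}) provides $B_j\in\cE_{\sigma_j}$.

{\em Step 3. The remainder.} Put
\[
\omega=te^{y_3},\qquad\vartheta=\omega\,e^{(K+2)\gamma y_3},
\]
and let $\omega=\infty$ where $a=0$ and outside the collar. On the set
$\{\omega\le2\ve^\kappa\}$ we have
\[
a\ge c\ve^{1-\kappa},\qquad\omega\ge c\ve,\qquad e^{y_3}\le C/\ve,\qquad
\vartheta\le C\ve^{\kappa/2}.
\]
In particular, this set lies in $\Omega_\ve$.

For $j\le K+2$ we have $\sigma_j+1\le j(1+(K+2)\gamma)$. Hence each of
$e^{y_3}t^jB_j$, $e^{y_3}t^jH_j$ and $e^{(p-1)y_3}t^jP_j$ is the product of
$\vartheta^j$ and a function in $\cE_0$. Also $\omega$, $t$ and $ty_3$ are
products of $\vartheta$ and functions in $\cE_0$. Since
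$S_t(H)=e^{(1-p)y_3}S_\omega(e^{y_3}H)$, the right-hand side of (\ref{c5}) has
the form $\ell^{-1}\omega^{1-p}\Psi(x,y,\vartheta)$, where $\Psi$ is smooth with
bounded derivatives for small $\vartheta$. By Step 2, $\Psi$ vanishes to order
$K+1$ at $\vartheta=0$. On $\{\omega\le2\ve^\kappa\}$ we therefore have
\begin{equation}\label{c7}
\big|\dv S\big(D(u+\rot b)\big)-\nabla\pi\big|\le C\ve^{-p+\kappa(K+1)/2}\le C,
\qquad|\pi|\le C\omega^{1-p},
\end{equation}
and $|\nabla^ib|\le C\ve^{2-i}\omega^{-1}$ for $i=0,1,2$.

{\em Step 4. The cut-off.} Let $\chi$ now be a smooth function with values in
$[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$. Put
$b_\ve=\chi(\omega/\ve^\kappa)\,b$. By (\ref{c4}), the $i$th derivatives of the
cut-off factor are $O(\ve^{-i})$. Hence
\[
|\rot b_\ve|\le Cae^{-y_3},\qquad
|\nabla\rot b_\ve|\le C\omega^{-1}\le C\ve^{-1}e^{-kd/\ve}.
\]
This gives the first inequality in (\ref{c2}). On $\partial\Omega$ we have
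$\omega=t$. Where $t\le\ve^\kappa$, we get
$\rot b_\ve=a\,\mathcal OU+O(\ve^\kappa)$. At the other boundary points,
$a\le C\ve^{1-\kappa}$. This proves (\ref{c1}).

Let $\chi_1=\chi(2\omega/\ve^\kappa)$. On its support $b_\ve=b$, and there we
put $T=S(Du_\ve)-\pi\,\mathrm{Id}$. For solenoidal $z\in W_0^{1,r}(\Omega)$,
\[
\int_\Omega S(Du_\ve):Dz\,dx=\int_\Omega\Big((1-\chi_1)S(Du_\ve):Dz
-\chi_1\dv T\cdot z-(T\nabla\chi_1)\cdot z\Big)dx .
\]
The tensor $(1-\chi_1)S(Du_\ve)$ is bounded outside $\Omega_\ve$ and is
$O(\ve^{-\kappa(p-1)})$ in $\Omega_\ve$. By (\ref{c7}), $\chi_1\dv T$ is
bounded. The vector $T\nabla\chi_1$ vanishes outside $\Omega_\ve$, and its
modulus is at most $C\ve^{-\kappa(p-1)}|\log\ve|/d$. By the inequalities of
H\"older and Hardy, the integral does not exceed
\[
C\Big(1+\ve^{-\kappa(p-1)}|\log\ve|\,\big(\ve|\log\ve|\big)^{1-1/r}\Big)\|\nabla z\|_{L^r(\Omega)}
\]
in modulus. The first condition in (\ref{c3}) completes the proof. \hfill$\Box$\\

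Every admissible $\phi$ has a solenoidal extension
$u\in C^\infty(\overline\Omega)$. The traces $\phi_\ve$ of the fields $u_\ve$ in
Lemma \ref{l4} are again admissible, since a curl has no flux through a closed
surface. We call $(\phi_\ve)$ an {\em oscillating family} for $\phi$. By
(\ref{c1}) and (\ref{b5}), it is displaced from $\phi$ in the direction $\tau_1$
wherever $a>0$. The next lemma shows that, in the limit, the interior flow is
not affected by this displacement.

\begin{Le}\label{l5}
Let $(\phi_\ve)$ be an oscillating family for $\phi$. For a sequence $\ve\to0$,
let $v_\ve$ be weak solutions of {\em(\ref{a1})} with data $\phi_\ve$. If
$\rho>0$, assume that they are uniformly bounded in $L^\infty(\Omega)$. Then a
subsequence converges in $W^{1,p}_{\rm loc}(\Omega)$ to a weak solution with
data $\phi$.
\end{Le}

P r o o f. We use the standard inequality (see \cite{DE})
\begin{equation}\label{c8}
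\big(S(A)-S(B)\big):(A-B)\ge c\,\big(\mu+|B|+|A-B|\big)^{p-2}|A-B|^2 .
\end{equation}
By density \cite[Ch.~III]{Galdi}, (\ref{a2}) holds for $v_\ve$ with all
solenoidal $z\in W^{1,p}_0(\Omega)$. Put
\[
z_\ve=v_\ve-u_\ve,\qquad w_\ve=\mu+|Du_\ve|+|Dz_\ve|,\qquad
X_\ve=\int_\Omega w_\ve^{p-2}|Dz_\ve|^2\,dx .
\]
From (\ref{c8}), (\ref{a2}), (\ref{c2}) and Korn's inequality we get
\[
X_\ve\le C\int_\Omega\big(\rho\,v_\ve\otimes v_\ve-S(Du_\ve)\big):Dz_\ve\,dx
\le C\,\|Dz_\ve\|_{L^r}.
\]
If $p>2$, then $X_\ve\ge\|Dz_\ve\|_{L^p}^p$. If $p<2$, H\"older's inequality and
the first bound in (\ref{c2}) give
\[
\|Dz_\ve\|_{L^r}^2\le X_\ve\,\|w_\ve\|_{L^1}^{2-p}
\le CX_\ve\,\big(1+\|Dz_\ve\|_{L^r}\big)^{2-p}.
\]
In both cases $\|Dz_\ve\|_{L^r}$ and $X_\ve$ are bounded. Since $u_\ve=u$
outside $\Omega_\ve$, it follows that
$\|Dz_\ve\|_{L^p(\Omega\setminus\Omega_\ve)}\le C$.

A subsequence of $z_\ve$ thus converges weakly in $W^{1,r}_0(\Omega)$ to a
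solenoidal $z$ with $Dz\in L^p(\Omega)$. Korn's inequality in $\R^3$, applied to
the extension of $z$ by zero, shows that $z\in W^{1,p}_0(\Omega)$. So $v=u+z$
belongs to $W^{1,p}(\Omega)$ and has trace $\phi$. On every ball
$B\Subset\Omega$, the fields $v_\ve$ converge to $v$ weakly in $W^{1,p}$ and
strongly in $L^p$. Moreover, $\rho\,v_\ve\otimes v_\ve$ converges strongly in
$L^{p/(p-1)}(B)$.

Let $0\le\zeta\in C_0^\infty(B)$. By Bogovski\u\i's theorem
\cite[Ch.~III]{Galdi}, there are $g_\ve\to0$ in $W^{1,p}_0(B)$ with
$\dv g_\ve=\nabla\zeta\cdot(v_\ve-v)$. Testing (\ref{a2}) with
$\zeta(v_\ve-v)-g_\ve$, we obtain
\[
\int_B\zeta\,\big(S(Dv_\ve)-S(Dv)\big):(Dv_\ve-Dv)\,dx\to0 .
\]
By (\ref{c8}) and the inequalities of H\"older and Korn, $v_\ve\to v$ in
$W^{1,p}_{\rm loc}(\Omega)$. Hence $v$ satisfies (\ref{a2}). \hfill$\Box$

\section{Large solutions with small boundary values}

We say that a set $\cP$ of admissible data is {\em stable} if it contains $\phi$
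whenever some oscillating family for $\phi$ satisfies $\phi_\ve\in\cP$ along a
sequence $\ve\to0$. Let $n$ be the unit normal to $\partial\Omega$, and let
$\phi_T=\phi-(\phi\cdot n)n$.

\begin{Le}\label{l6}
If a stable set $\cP$ contains all admissible $\phi$ with $\max|\phi|<\delta$,
then it contains all admissible $\phi$ with $\max|\phi\cdot n|<\delta$.
\end{Le}

P r o o f. Suppose that $\phi^0\notin\cP$ is admissible and
$\max|\phi^0\cdot n|<\delta$. Choose $\eta\in(0,\eta_0]$ and $h>0$ such that
\begin{equation}\label{d1}
\max|\phi^0\cdot n|+4\eta\max|\phi^0_T|+2h<\delta .
\end{equation}
Fix the corresponding solution $U$ from Lemma \ref{l3}. Put $m_0=\min U_1>0$ and
$m_1=\max|U|\ge m_0$, both taken over $y_3=0$.

If $\phi\notin\cP$, then every oscillating family for $\phi$ lies outside $\cP$
for all small $\ve$. By (\ref{c1}), we can therefore stay outside $\cP$ while
making a {\em step}
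\[
\phi\mapsto\phi+a\,(U_1\tau_1+U_2\tau_2+U_3\tau_3)+\mbox{error}.
\]
The frame and $a\ge0$ are at our disposal, $U$ is evaluated at points of
$y_3=0$, and the error is uniformly as small as we wish. We shall reach data with
$\max|\phi|<\delta$ in finitely many steps, which is a contradiction.

Call a frame {\em favorable} at $x$ for the current data $\phi$ if, at this point,
\[
-\phi\cdot\tau_1>h,\qquad 2m_1|\phi\cdot\tau_2|<-m_0\,\phi\cdot\tau_1 .
\]
Then
$\phi_T\cdot(U_1\tau_1+U_2\tau_2)\le\frac12U_1\,\phi\cdot\tau_1\le-U_1|\phi_T|/\sqrt5$.
For $0\le a\le m_0h/(4m_1^2)$ this gives
\begin{equation}\label{d2}
\big|\phi_T+a(U_1\tau_1+U_2\tau_2)\big|\le|\phi_T|-\frac{aU_1}{\sqrt5}+\frac{a^2m_1^2}{2h}
\le|\phi_T|-\frac{aU_1}4\,.
\end{equation}
By (\ref{b5}), the normal component changes by at most $\eta aU_1$. So if $a$
obeys this bound and is supported where the frame is favorable, then, apart from
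the error, the step increases neither $|\phi_T|$ nor
$|\phi\cdot n|+4\eta|\phi_T|$ at any point.

Cover the unit tangent bundle of $\partial\Omega$ by compact sets
$\mathcal K_1,\dots,\mathcal K_J$ such that, for each $j$, there is a frame
defined near the projection of $\mathcal K_j$ with
\[
|\tau_1(x)+e|\le\frac{m_0}{8m_1}\quad\mbox{for }(x,e)\in\mathcal K_j .
\]
Put $a_0=m_0h/(16Jm_1^2)$. A {\em cycle} consists of the following $J$ steps.
With the data $\phi$ at the start of the cycle, form the compact sets
\[
F_j=\big\{x:\ |\phi_T(x)|\ge2h,\ \ \big(x,\phi_T(x)/|\phi_T(x)|\big)\in\mathcal K_j\big\}.
\]
Their union is $\{|\phi_T|\ge2h\}$. If $x\in F_j$ and
$|\tilde\phi(x)-\phi(x)|\le m_0h/(8m_1)$, then the $j$th frame satisfies at $x$
\[
-\tilde\phi\cdot\tau_1\ge\tfrac{13}{16}|\phi_T|,\qquad
2m_1|\tilde\phi\cdot\tau_2|\le\tfrac38m_0|\phi_T|,
\]
so it is favorable for $\tilde\phi$. In the $j$th step we use the $j$th frame
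and a smooth function $a$ with $0\le a\le a_0$ and $a=a_0$ on $F_j$, compactly
supported in the open set where this frame is currently favorable. Such a
function exists, because the earlier steps of the cycle have changed the data by
at most $Ja_0m_1=m_0h/(16m_1)$ plus the errors.

By (\ref{d2}), and apart from the errors, one cycle replaces $|\phi_T(x)|$ by a
number not greater than
\[
\max\big\{|\phi_T(x)|-a_0m_0/4,\ 2h\big\}.
\]
Starting from $\phi^0$, perform a fixed number of cycles exceeding
$4\max|\phi^0_T|/(a_0m_0)$. The number of steps is then known in advance, so the
sum of all errors can be made arbitrarily small. Up to a constant multiple of
this sum, the final data satisfy
\[
|\phi_T|\le2h,\qquad|\phi\cdot n|\le|\phi^0\cdot n|+4\eta|\phi^0_T| .
\]
By (\ref{d1}), $\max|\phi|<\delta$, although $\phi\notin\cP$. \hfill$\Box$\\

The main results follow by applying this lemma to two stable sets.

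\begin{Th}\label{t1}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^\infty$, and let
$1<p<\infty$, $p\ne2$, $\mu\ge0$, $\rho\ge0$. For all $\delta,M>0$ there is an
admissible $\phi$ with $\max|\phi|<\delta$ such that every weak solution of
problem {\em(\ref{a1})} satisfies $\|v\|_{L^\infty(\Omega)}>M$.
\end{Th}

P r o o f. Let $\cP$ be the set of admissible data for which there is a weak
solution with $\|v\|_{L^\infty(\Omega)}\le M$. By Lemma \ref{l5} it is stable.
If the theorem were false, Lemma \ref{l6} would show that $\cP$ contains every
smooth tangential field. This is impossible, since the trace of a solution
bounded by $M$ is bounded by $M$. \hfill$\Box$

\begin{Th}\label{t2}
Let $\Omega$, $p$, $\mu$ be as in Theorem {\em\ref{t1}}, let $\rho=0$, and
denote the weak solution of {\em(\ref{a1})} by $v[\phi]$. If $\phi$ is
admissible and $\max|\phi\cdot n|<\delta$, then there are admissible $\phi_j$
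such that
\[
\max|\phi_j|<\delta,\qquad v[\phi_j]\to v[\phi]\ \mbox{ in }W^{1,p}_{\rm loc}(\Omega).
\]
If $\phi\cdot n=0$, they can be chosen so that $\max|\phi_j|\to0$.
\end{Th}

P r o o f. Let $\mathcal V$ be the closure, in the metrizable space
$W^{1,p}_{\rm loc}(\Omega)$, of the set of solutions with admissible data of
modulus less than $\delta$. Let $\cP$ consist of the admissible $\phi$ with
$v[\phi]\in\mathcal V$. By Lemma \ref{l5} and uniqueness, $\cP$ is stable, so
Lemma \ref{l6} gives the first assertion. The second follows by taking
$\delta=1/j$ and a diagonal sequence. \hfill$\Box$\\

For example, in a ball, a rigid rotation about the center with any angular
velocity is a local limit of $p$-Stokes flows whose boundary values tend to zero
uniformly. Thus $\max|\phi|$ does not even control the integral of $|v|$ over an
interior ball.

We note the limits of these results. For $\rho>0$ and $p<2$, Theorem \ref{t1}
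excludes solutions bounded by $M$, but it does not assert that a solution with
the constructed data exists. The constructed data are not claimed to be exactly
tangential. Finally, Lemma \ref{l2} uses two tangential directions, so the plane
case is not settled here.

\end{document}
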